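\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Kol}{\mathrm{Kol}}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Averaging the parabolic Anderson model]{Averaging the parabolic Anderson model: exact rates for every nonnegative covariance}
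\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the average over a ball $B_R$ of the linear stochastic heat equation driven by a Gaussian noise that may be colored in both time and space. The spatial covariance $\gamma_1$ is any nonnegative measure satisfying Dalang's condition. We prove that the total variation distance from the standardized average to the normal law is bounded above \emph{and below} by constant multiples of $(\gamma_1(B_R)/R^d)^{1/2}$. Hence the central limit theorem holds if and only if the spectral measure has no atom at the origin, and the rates previously known for integrable and Riesz kernels are optimal. We also obtain Edgeworth expansions of every order for the density, with two-sided bounds on the remainder, and a functional limit theorem.

The rates come from an estimate that is uniform over all averaging measures: the error of each Edgeworth approximation is comparable to the first cumulant that it omits.
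\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main theorem of Nualart and Zheng \cite[Theorem 1.6]{NZ} shows that spatial averages of the parabolic Anderson model have Gaussian fluctuations when the spatial covariance of the noise is integrable. In this paper we drop the integrability assumption, determine exactly when the fluctuations are Gaussian, and find the true size of the error.

We work in the setting of \cite{NZ}. Consider the equation
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W\quad\text{on }\R_+\times\R^d,\qquad u_{0,x}=1,
\end{equation}
in the Skorokhod sense. Here $W$ is an isonormal Gaussian process over the completion $\HH$ of $C_c^\infty(\R_+\times\R^d)$ for the inner product
\[
\langle f,g\rangle=\int_{\R_+^2}\int_{\R^{2d}}f(s,x)g(t,y)\gamma_0(s-t)\gamma_1(x-y)\,dx\,dy\,ds\,dt,
\]
with the usual interpretation when a kernel is a measure. We write $\F$ for the Fourier transform in space, with kernel $e^{-\ii x\cdot\xi}$. The following assumptions are in force throughout.
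\begin{enumerate}
\item $\gamma_0$ is either $\delta_0$ or a nonnegative, nonnegative-definite, locally integrable function, and $\mathcal C(s,t):=\int_0^s\int_0^t\gamma_0(r-v)\,dv\,dr>0$ for $s,t>0$.
\item $\gamma_1$ is a nonzero nonnegative measure, and $\gamma_1=\F\mu_1$ for a nonnegative measure $\mu_1$ satisfying Dalang's condition
\begin{equation}\label{Da}
\int_{\R^d}\frac{\mu_1(d\xi)}{1+\|\xi\|^2}<\infty .
\end{equation}
\end{enumerate}
Let $G(t,x)=(2\pi t)^{-d/2}e^{-\|x\|^2/(2t)}$. By \cite[Theorem 3.2]{HHNT}, or \cite{Dalang} if $\gamma_0=\delta_0$, equation \eqref{pam} has a unique mild solution. It is bounded in $L^2(\Omega)$ on each strip $[0,T]\times\R^d$, and $u_{t,x}=1+\sum_{p\ge1}I_p(f_{t,x,p})$. Here $I_p$ is the $p$th multiple integral, and the symmetric kernel $f_{t,x,p}$ is supported by times in $[0,t]$ and satisfies
\begin{equation}\label{kernel}
f_{t,x,p}(s_1,y_1,\dots,s_p,y_p)=\frac1{p!}\prod_{j=1}^pG(s_{j-1}-s_j,y_{j-1}-y_j)
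\end{equation}
for $t=s_0>s_1>\dots>s_p>0$, with $y_0=x$.

Let $B_R(z)$ be the closed ball with center $z$ and radius $R$, $B_R=B_R(0)$ and $\omega_d=\vol(B_1)$. For fixed $t>0$, put
\[
A_t(R)=\int_{B_R}(u_{t,x}-1)\,dx,\qquad F_R=\frac{A_t(R)}{\sqrt{\Var A_t(R)}} .
\]
We write $d_{\TV}$ and $d_{\Kol}$ for the total variation and Kolmogorov distances, and $\mathcal N$ for a standard normal variable. For noise colored in time, the best results we know of are the following. The convergence is due to Nualart and Zheng \cite[Theorems 1.6 and 1.7]{NZ}, and the rates to Nualart, Xia and Zheng \cite{NXZ}.

\begin{theorem}[\cite{NZ,NXZ}]\label{known}
Let $\gamma_0$ be a locally integrable function.
\begin{enumerate}
\item If $\gamma_1(\R^d)<\infty$, then $d_{\TV}(F_R,\mathcal N)\le CR^{-d/2}$.
\item If $\gamma_1(z)=\|z\|^{-\beta}$ with $0<\beta<2\wedge d$, then $d_{\TV}(F_R,\mathcal N)\le CR^{-\beta/2}$.
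\item If $\gamma_1(\R^d)=\infty$ and $\mu_1$ has a density $\varphi_1$ such that $\varphi_1(\xi)^2/(1+\|\xi\|^2)$ is integrable, then $F_R\to\mathcal N$ in law as $R\to\infty$.
\end{enumerate}
\end{theorem}

The related literature can be grouped as follows.
\begin{enumerate}
\item[(i)] Upper bounds of this kind were first proved for nonlinear equations with noise white in time \cite{HNV,HNVZ,CKNP2}. Later versions treat time-independent noise \cite{BY}, a non-separable covariance \cite{WY}, and measurable observables of the solution \cite{LM}.
\item[(ii)] For noise white in time, Kuzgun and Nualart \cite{KN1,KN2} proved uniform convergence of the densities. In the same setting, Chen, Khoshnevisan, Nualart and Pu \cite{CKNP1} showed that $\mu_1(\{0\})=0$ implies spatial ergodicity.
\item[(iii)] On a fixed Wiener chaos, the optimal rate is governed by the third and fourth cumulants \cite{NP15,ENP}. For quadratic variations of stationary Gaussian sequences, Neufcourt and Viens \cite{NV} proved a third moment theorem. Edgeworth expansions on a chaos and on sums of chaoses are obtained in \cite{MPS,Man}. Tudor and Yoshida \cite{TY} give expansions for general Wiener functionals, assuming estimates on their iterated Gamma factors.
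\end{enumerate}
We are not aware of an earlier lower bound or Edgeworth expansion for $F_R$, even for space-time white noise, nor of a central limit theorem for general $\gamma_1$.

To state our results we need the Edgeworth approximations. Let $F$ have mean zero, variance one and cumulants $\kappa_j=\kappa_j(F)$ of all orders. Define polynomials $P_m$ by the formal identity
\begin{equation}\label{Pm}
\exp\Big(\sum_{j\ge1}z^j\frac{\kappa_{j+2}\,y^{j+2}}{(j+2)!}\Big)=\sum_{m\ge0}z^mP_m(y),
\end{equation}
and put $\phi_{F,n}=\sum_{m=0}^nP_m(-\frac{d}{dx})\phi$, where $\phi$ is the standard normal density. Thus $\phi_{F,0}=\phi$ and $\phi_{F,1}(x)=\big(1+\frac{\kappa_3}6(x^3-3x)\big)\phi(x)$. On the Schwartz space $\mathcal S(\R)$ we use the norms
\[
\|f\|_{\Kol}=\sup_{x}\Big|\int_{-\infty}^xf(y)\,dy\Big|,\qquad
\|f\|_{(k)}=\max_{0\le j\le k}\sup_x(1+|x|)^k|f^{(j)}(x)| ,
\]
which satisfy $\|f\|_{\Kol}\le\|f\|_{L^1}\le2\|f\|_{(2)}$. The notation $a\asymp b$ means $cb\le a\le Cb$ for constants $0<c\le C<\infty$. Finally, set
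\[
\Theta_R=\Big(\frac{\gamma_1(B_R)}{R^d}\Big)^{1/2}.
\]
Our main theorem needs nothing beyond the standing assumptions.

\begin{theorem}\label{main}
Fix $t>0$. For every $R\ge1$, the variable $F_R$ has a density $p_R\in\mathcal S(\R)$. With constants independent of $R\ge1$, we have
\[
\Var A_t(R)\asymp R^d\gamma_1(B_R),\qquad \kappa_j(F_R)\asymp\Theta_R^{\,j-2}\quad(j\ge3),
\]
and, for all integers $n\ge0$ and $k\ge2$,
\[
\|p_R-\phi_{F_R,n}\|_{\Kol}\asymp\|p_R-\phi_{F_R,n}\|_{(k)}\asymp\Theta_R^{\,n+1}.
\]
In particular,
\begin{equation}\label{rate}
d_{\Kol}(F_R,\mathcal N)\asymp d_{\TV}(F_R,\mathcal N)\asymp\Theta_R,
\end{equation}
and $F_R\to\mathcal N$ in law as $R\to\infty$ if and only if $\mu_1(\{0\})=0$.
\end{theorem}

\begin{example}
In cases (1) and (2) of Theorem \ref{known}, $\Theta_R$ is of order $R^{-d/2}$ and $R^{-\beta/2}$, so those rates are optimal. In case (3), \eqref{rate} supplies the missing rate. For $\gamma_1(z)=(1+\|z\|^2)^{-d/2}$ the exact rate as $R\to\infty$ is $R^{-d/2}\sqrt{\log R}$, and for $\gamma_1(z)=1/\log(e+\|z\|^2)$ it is $1/\sqrt{\log R}$.
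\end{example}

The shape of the ball is used only to evaluate the cumulants. For a probability measure $\nu$ on $(0,T]\times\R^d$, put
\[
Z_\nu=\int u_{t,x}\,\nu(dt,dx),\qquad F_\nu=\frac{Z_\nu-1}{\sqrt{\Var Z_\nu}} .
\]

\begin{theorem}\label{uniform}
Fix $T>0$. For every probability measure $\nu$ on $(0,T]\times\R^d$, we have $\Var Z_\nu>0$, the variable $F_\nu$ has a density $p_\nu\in\mathcal S(\R)$, and $\kappa_j(F_\nu)>0$ for $j\ge2$. For all integers $n\ge0$ and $k\ge2$,
\[
\|p_\nu-\phi_{F_\nu,n}\|_{\Kol}\asymp\|p_\nu-\phi_{F_\nu,n}\|_{(k)}\asymp\kappa_{n+3}(F_\nu),
\]
with constants depending only on $n,k,T,\gamma_0,\gamma_1$. In particular,
\[
d_{\TV}(F_\nu,\mathcal N)\asymp\E[F_\nu^3]\quad\text{uniformly in }\nu .
\]
\end{theorem}

For the functional version, we normalize by $b_R=\big(\int_{B_R^2}\gamma_1(x-y)\,dx\,dy\big)^{1/2}$.

\begin{theorem}\label{functional}
Suppose $\mu_1(\{0\})=0$, and let $T>0$ and $0<\alpha<1/2$.
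\begin{enumerate}
\item The processes $\{A_t(R)/b_R,\ t\in[0,T]\}$, $R\ge1$, have versions whose laws are tight in the H\"older space $C^\alpha([0,T])$. Every limit point as $R\to\infty$ is a centered Gaussian process with positive variance at each $t>0$.
\item Suppose also that $\gamma_1(\R^d)=\infty$ and
\begin{equation}\label{decay}
\lim_{\|z\|\to\infty}\big(\gamma_1*G(1,\cdot)\big)(z)=0 .
\end{equation}
Then the chaoses of order at least two contribute $o(b_R^2)$ to $\Var A_t(R)$, and the processes converge in law in $C^\alpha([0,T])$ to the centered Gaussian process with covariance $\mathcal C(s,t)$.
\end{enumerate}
\end{theorem}

By the Riemann--Lebesgue lemma, \eqref{decay} holds whenever $\mu_1$ has a density. So part (2) removes the condition on $\varphi_1^2$ from Theorem \ref{known}(3), and it contains the functional theorem for Riesz kernels \cite[Theorem 1.9(2)]{NZ}.

We can also identify the constants in \eqref{rate}.

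\begin{corollary}\label{constants}
Fix $t>0$. For $R\ge1$,
\[
d_{\Kol}(F_R,\mathcal N)=\frac{\E[F_R^3]}{6\sqrt{2\pi}}+O(\Theta_R^2),\qquad
d_{\TV}(F_R,\mathcal N)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\E[F_R^3]+O(\Theta_R^2).
\]
\begin{enumerate}
\item If $\gamma_1(\R^d)<\infty$, then, with $\bar u_x=u_{t,x}-1$,
\[
\lim_{R\to\infty}R^{d/2}\,\E[F_R^3]
=\frac{\int_{\R^{2d}}\E[\bar u_0\bar u_y\bar u_z]\,dy\,dz}{\sqrt{\omega_d}\,\big(\int_{\R^d}\E[\bar u_0\bar u_y]\,dy\big)^{3/2}}\in(0,\infty).
\]
\item If $\gamma_1(z)=\|z\|^{-\beta}$, $0<\beta<2\wedge d$, then, with $U(x)=\int_{B_1}\|x-y\|^{-\beta}dy$,
\[
\lim_{R\to\infty}R^{\beta/2}\,\E[F_R^3]=3\sqrt{\mathcal C(t,t)}\;\frac{\int_{B_1}U(x)^2dx}{\big(\int_{B_1}U(x)dx\big)^{3/2}} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
(i) The functional theorems in \cite{NZ} assume that $\gamma_0(r-v)r^{-\alpha}v^{-\alpha}$ is integrable near the origin for some $\alpha\in(0,1/2)$. This is automatic, because $2r^{-\alpha}v^{-\alpha}\le r^{-2\alpha}+v^{-2\alpha}$. The gain in Theorem \ref{functional} therefore lies in the generality of $\gamma_1$.

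(ii) Our proofs use the linearity of \eqref{pam} and the nonnegativity of $\gamma_0$ and $\gamma_1$. They do not cover nonlinear equations, or the rough noise also studied in \cite{NXZ}.
\end{remark}

The idea of the proof is as follows. After mollification, $Z_\nu$ is an average of positively correlated Wick exponentials. Its iterated Gamma variables are then nonnegative, and we show that all their Sobolev norms are bounded by multiples of their expectations, which are cumulants up to a factorial. Section \ref{sec2} develops this in an abstract setting. Section \ref{sec3} applies it to \eqref{pam} and proves the results above. Section \ref{sec4} contains the proofs of four technical lemmas.

\section{Edgeworth expansions for averages of Wick exponentials}\label{sec2}

\subsection{Preliminaries}
In this section $W$ is isonormal over an arbitrary real separable Hilbert space $\HH$. As in \cite{Nualart,NPbook}, we denote by $D$, $\delta$ and $L^{-1}$ the derivative, the divergence and the pseudo-inverse of the Ornstein--Uhlenbeck generator. We write $\|\cdot\|_{k,p}$ for the norm of $\mathbb D^{k,p}$, $\mathbb D^\infty=\bigcap_{k,p}\mathbb D^{k,p}$, and $\Pi_p$ for the projection on the $p$th chaos.

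For $F\in\mathbb D^\infty$, the iterated Gamma variables of Nourdin and Peccati \cite{NP10} are
\[
\Gamma_0(F)=F,\qquad\Gamma_{j+1}(F)=\langle DF,-DL^{-1}\Gamma_j(F)\rangle .
\]
By \cite[Theorem 2.9.1]{NPbook},
\[
\E[\Gamma_j(F)e^{\ii\xi F}]=\E[\Gamma_j(F)]\,\E[e^{\ii\xi F}]+\ii\xi\,\E[\Gamma_{j+1}(F)e^{\ii\xi F}].
\]
Hence, if $F$ is centered and $\psi(\xi)=\E[e^{\ii\xi F}]$, then for every $n\ge1$
\begin{equation}\label{ode}
\psi'(\xi)=\ii\sum_{j=1}^{n}(\ii\xi)^j\,\E[\Gamma_j(F)]\,\psi(\xi)+\ii(\ii\xi)^{n+1}\E[\Gamma_{n+1}(F)e^{\ii\xi F}].
\end{equation}
Expanding $\psi'/\psi$ at zero recovers their formula $\kappa_{j+1}(F)=j!\,\E[\Gamma_j(F)]$.

\begin{lemma}\label{ibp}
Let $F\in\mathbb D^\infty$, and suppose $\|DF\|^{-1}$ has moments of all orders. For each $k$ there are $k'$ and $p$, depending only on $k$, such that
\[
\big\|\xi\mapsto\E[Ve^{\ii\xi F}]\big\|_{(k)}\le C\|V\|_{k',p}\qquad\text{for all }V\in\mathbb D^\infty .
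\]
The constant depends only on $k$ and on upper bounds for the Sobolev norms of $F$ and the moments of $\|DF\|^{-1}$.
\end{lemma}

\begin{proof}
The $j$th derivative of the function is $\E[(\ii F)^jVe^{\ii\xi F}]$. Apply to it, $k$ times, the identity
\[
\ii\xi\,\E[Ve^{\ii\xi F}]=\E\big[\delta\big(V\|DF\|^{-2}DF\big)e^{\ii\xi F}\big].
\]
The resulting weight is bounded in $L^1(\Omega)$ by H\"older's inequality for Sobolev norms and the continuity of $\delta:\mathbb D^{m+1,p}(\HH)\to\mathbb D^{m,p}$, $p>1$; see \cite[Propositions 1.5.6, 1.5.7 and 2.1.4]{Nualart}.
\end{proof}

\begin{lemma}\label{calculus}
Let $f\in\mathcal S(\R)$.
\begin{enumerate}
\item If $r'(\xi)+\xi r(\xi)=f(\xi)$ and $r(0)=0$, then $\|r\|_{(k)}\le C\|f\|_{(k')}$ for each $k$, with $C$ and $k'$ depending only on $k$.
\item Let $m\ge1$. If $\int f=0$, $\int x^mf(x)dx=\kappa>0$ and $\|f\|_{(m+2)}\le K\kappa$, then $\|f\|_{\Kol}\ge\frac14(4K)^{-m}\kappa$.
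\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $r(\xi)=\int_0^\xi e^{(s^2-\xi^2)/2}f(s)ds$. Splitting the integral at $\xi/2$ gives
\[
|r(\xi)|\le|\xi|\Big(e^{-3\xi^2/8}\|f\|_\infty+\sup_{|s|\ge|\xi|/2}|f(s)|\Big).
\]
By the equation, $r^{(j)}$ is a combination of $r,f,\dots,f^{(j-1)}$ with polynomial coefficients. The claim follows.

(2) The function $H(x)=\int_{-\infty}^xf=-\int_x^\infty f$ satisfies $m|H(x)|\le K\kappa|x|^{-m-1}$. Thus, for every $y>0$,
\[
\kappa=-m\int_\R x^{m-1}H(x)\,dx\le2y^m\|f\|_{\Kol}+2K\kappa/y .
\]
Take $y=4K$.
\end{proof}

For $h\in\HH$, let $\cE(h)=e^{W(h)-\|h\|^2/2}=\sum_{p\ge0}I_p(h^{\otimes p})/p!$. We have $\E[\cE(h)]=1$ and
\begin{equation}\label{wick}
\begin{gathered}
\cE(g)\cE(h)=e^{\langle g,h\rangle}\cE(g+h),\qquad D\cE(h)=h\,\cE(h),\\
-DL^{-1}\cE(g)=g\int_0^1\cE(\theta g)\,d\theta .
\end{gathered}
\end{equation}
Indeed, both sides of the last identity equal $g\sum_{p\ge0}I_p(g^{\otimes p})/(p+1)!$. The map $\cE:\HH\to\mathbb D^{k,p}$ is continuous and bounded on bounded sets. So the averages below are Bochner integrals in every $\mathbb D^{k,p}$, and they commute with $D$, $L^{-1}$ and products.

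\medskip
\noindent\textbf{Notation A.}
Let $(S,\rho)$ be a probability space, and let $a\mapsto h_a$ be a bounded measurable map from $S$ to $\HH$. Assume that $\langle h_a,h_b\rangle\ge0$ for all $a,b$, and that $\bar h:=\int h_a\rho(da)\ne0$. Put
\[
Z=\int_S\cE(h_a)\,\rho(da),\qquad q(a)=\langle h_a,\bar h\rangle,\qquad
\tau_n=\int_Sq^{n-1}d\rho,\qquad\lambda_n=\frac{\tau_n}{\tau_2^{n/2}} .
\]
Then $\tau_2=\|\bar h\|^2>0$, and $\widetilde\rho=q\rho/\tau_2$ is a probability measure. Since $\lambda_{j+2}=\int(q/\sqrt{\tau_2})^jd\widetilde\rho$, Jensen's inequality gives
\begin{equation}\label{jensen}
\tau_n\ge\tau_2^{n-1}\quad(n\ge2),\qquad\lambda_{i+2}\lambda_{j+2}\le\lambda_{i+j+2}\quad(i,j\ge1).
\end{equation}
Let $a_1,a_2,\dots$ be independent with law $\rho$, and let $\bE$ denote integration in these variables only. For $i\ne j$, and for a finite graph $\mathsf G$ with vertices among the positive integers, write
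\[
\beta_{ij}=\langle h_{a_i},h_{a_j}\rangle,\qquad
\beta_{\mathsf G}=\prod_{\{i,j\}\text{ edge of }\mathsf G}\beta_{ij},\qquad
\Sigma_N=\sum_{1\le i<j\le N}\beta_{ij}.
\]

The next two lemmas are proved in Section \ref{sec4}. The first is Sidorenko's inequality for trees \cite{Sid}. The second rests on the convexity and concentration argument of Talagrand, used for the heat equation in \cite{MF,HL}.

\begin{lemma}\label{tree}
If $\mathsf T$ is a tree with $n\ge2$ vertices, then $\bE[\beta_{\mathsf T}]\le\tau_n$.
\end{lemma}

\begin{lemma}\label{negative}
Let $Y=\int_S\cE(h_a)\widetilde\rho(da)$. If $\E[Y^2]+\E\|DY\|^2\le M$, then $\E[Y^{-p}]\le2^{p+3}Me^{36M^2p^2}$ for all $p>0$.
\end{lemma}

\subsection{Two-sided bounds on the cumulants}
For the rest of Section \ref{sec2} we impose the following hypothesis.

\medskip
\noindent\textbf{(H)}\quad For each $N\ge2$ there is $M_N<\infty$ such that
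\[
\bE\big[\beta_{\mathsf G}\,e^{2\Sigma_N}\big]\le M_N\,\bE[\beta_{\mathsf G}]\quad\text{for every forest $\mathsf G$ on }\{1,\dots,N\}.
\]
The constants below depend on $(S,\rho,h)$ only through the sequence $(M_N)$.

\begin{proposition}\label{gamma}
For $n\ge2$, $k\ge0$ and $p\ge1$,
\[
\|\Gamma_{n-1}(Z)\|_{k,p}\le C\tau_n\qquad\text{and}\qquad\tau_n\le\kappa_n(Z)\le C\tau_n .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an explicit formula.}
For $\theta\in[0,1]^{n-1}$, define $g_1=h_{a_1}$ and $g_{j+1}=\theta_jg_j+h_{a_{j+1}}$. By \eqref{wick},
\[
\langle D\cE(h),-DL^{-1}\cE(g)\rangle=\int_0^1\langle g,h\rangle e^{s\langle g,h\rangle}\cE(sg+h)\,ds .
\]
Induction on $n$ now yields
\begin{equation}\label{formula}
\Gamma_{n-1}(Z)=\int_{[0,1]^{n-1}}\bE[w\,\cE(g_n)]\,d\theta,\qquad
w=\prod_{j=1}^{n-1}\langle g_j,h_{a_{j+1}}\rangle e^{\theta_j\langle g_j,h_{a_{j+1}}\rangle}.
\end{equation}
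The vector $g_j$ is a combination of $h_{a_1},\dots,h_{a_j}$ with coefficients in $[0,1]$, and the coefficient of $h_{a_1}$ is $\theta_1\cdots\theta_{j-1}$. Therefore
\begin{equation}\label{weight}
\prod_{i=1}^{n-1}\theta_i^{n-1-i}\prod_{j=2}^n\beta_{1j}\ \le\ w\ \le\ e^{\Sigma_n}\prod_{j=2}^n\sum_{i<j}\beta_{ij}.
\end{equation}
The last product is a sum of $\beta_{\mathsf T}$ over $(n-1)!$ trees on $\{1,\dots,n\}$.

\emph{Step 2: the lower bound.}
Since $\bE[\prod_{j=2}^n\beta_{1j}]=\tau_n$, \eqref{formula} and \eqref{weight} give $\E[\Gamma_{n-1}(Z)]\ge\tau_n/(n-1)!$. This means $\kappa_n(Z)\ge\tau_n$.

\emph{Step 3: the upper bound.}
Let $m\ge1$ and $N=2mn$. Take $2m$ copies $(w^l,g^l)$ of $(w,g_n)$, built from disjoint blocks of $a_1,\dots,a_N$ and from separate variables $\theta^l$. By \eqref{wick}, $\E\|D^k\Gamma_{n-1}(Z)\|^{2m}$ equals
\[
\int\bE\Big[\prod_{l=1}^{2m}w^l\,\prod_{l=1}^m\langle g^{2l-1},g^{2l}\rangle^k\,\exp\Big(\sum_{l<l'}\langle g^l,g^{l'}\rangle\Big)\Big]d\theta^1\cdots d\theta^{2m}.
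\]
For $l\neq l'$, the number $\langle g^l,g^{l'}\rangle$ lies between $0$ and the sum of the $\beta_{ij}$ with $i$ in block $l$ and $j$ in block $l'$. By \eqref{weight} and $x^k\le k!e^x$, the expression inside $\bE$ is at most
\[
(k!)^m\,e^{2\Sigma_N}\sum_{\mathsf G}\beta_{\mathsf G}.
\]
The sum runs over $((n-1)!)^{2m}$ forests, each consisting of one tree on each block. By (H), independence of the blocks and Lemma \ref{tree},
\[
\E\|D^k\Gamma_{n-1}(Z)\|^{2m}\le(k!)^mM_N\big((n-1)!\,\tau_n\big)^{2m}.
\]
This holds for all $k\ge0$ and $m\ge1$, and it gives both upper bounds.
\end{proof}

\begin{proposition}\label{nondeg}
The variable $F=(Z-1)/\sqrt{\Var Z}$ satisfies $\|F\|_{k,p}\le C$ and $\E\|DF\|^{-p}\le C$ for all $k\ge0$ and $p\ge1$.
\end{proposition}

\begin{proof}
Proposition \ref{gamma} gives $\Var Z\asymp\tau_2$. For $k\ge1$, the inequality $x^k\le(k-1)!\,xe^x$ and (H) give
\[
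\E\|D^kZ\|^{2m}=\bE\Big[e^{\Sigma_{2m}}\prod_{l=1}^m\beta_{2l-1,2l}^k\Big]\le((k-1)!)^mM_{2m}\tau_2^m .
\]
Also $\E[F^{2m}]\le C_m\E\|DF\|^{2m}$ by the Poincar\'e inequality \cite[Proposition 1.5.8]{Nualart}. This proves the first bound.

With $Y$ as in Lemma \ref{negative}, we have $\langle DZ,\bar h\rangle=\tau_2Y$. Hence $\|DZ\|\ge\sqrt{\tau_2}\,Y$ and $\|DF\|\ge cY$. Moreover,
\[
\E[Y^2]+\E\|DY\|^2=\tau_2^{-2}\,\bE\big[\beta_{13}\beta_{24}(1+\beta_{12})e^{\beta_{12}}\big]\le M_4 ,
\]
so Lemma \ref{negative} gives the second bound.
\end{proof}

\subsection{Expansion of the characteristic function}

\begin{theorem}\label{abstractthm}
Let $F=(Z-1)/\sqrt{\Var Z}$, let $P_m$ be given by \eqref{Pm}, and put
\[
r_n(\xi)=\E[e^{\ii\xi F}]-e^{-\xi^2/2}\sum_{m=0}^nP_m(\ii\xi).
\]
Then $\kappa_j(F)\asymp\lambda_j$ for $j\ge2$, and $\|r_n\|_{(k)}\le C\kappa_{n+3}(F)$ for all $n,k\ge0$.
\end{theorem}

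\begin{proof}
The first claim follows from Proposition \ref{gamma}. Put $c_j(\xi)=\ii\kappa_{j+2}(F)(\ii\xi)^{j+1}/(j+1)!$. Formula \eqref{ode}, with $n+1$ in place of $n$, reads
\[
\psi'+\xi\psi=\sum_{j=1}^nc_j\psi+Q_n,\qquad Q_n(\xi)=\ii(\ii\xi)^{n+2}\,\E[\Gamma_{n+2}(F)e^{\ii\xi F}].
\]
Since $\Gamma_{n+2}(F)=(\Var Z)^{-(n+3)/2}\Gamma_{n+2}(Z)$, Lemma \ref{ibp} and Propositions \ref{gamma} and \ref{nondeg} give $\|Q_n\|_{(k)}\le C\lambda_{n+3}$ for every $k$.

Let $e_m(\xi)=P_m(\ii\xi)e^{-\xi^2/2}$. Differentiating \eqref{Pm} in $y$ gives $e_m'+\xi e_m=\sum_{j=1}^mc_je_{m-j}$. Summing over $m\le n$ and subtracting, we get
\[
r_n'+\xi r_n=\sum_{j=1}^nc_j\,r_{n-j}+Q_n,\qquad r_n(0)=0 .
\]
We prove by induction on $n$ that $\|r_n\|_{(k)}\le C\lambda_{n+3}$ for all $k$. For $n=0$ the sum is empty. For $n\ge1$, the induction hypothesis and \eqref{jensen} give
\[
\|c_jr_{n-j}\|_{(k)}\le C\lambda_{j+2}\lambda_{n-j+3}\le C\lambda_{n+3}.
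\]
In both cases Lemma \ref{calculus}(1) completes the step.
\end{proof}

For finite-dimensional distributions we need a bound that allows signs.

\begin{corollary}\label{signed}
Let $\varsigma:S\to[-1,1]$ be measurable and $V=\int_S\varsigma(a)(\cE(h_a)-1)\rho(da)$. Then
$|\E[e^{\ii\xi V}]-e^{-\xi^2\Var(V)/2}|\le C\tau_3|\xi|^3$ for all $\xi\in\R$.
\end{corollary}

\begin{proof}
Formula \eqref{formula} holds for $\Gamma_2(V)$ with the extra factor $\varsigma(a_1)\varsigma(a_2)\varsigma(a_3)$. Hence $|\Gamma_2(V)|\le\Gamma_2(Z)$. By \eqref{ode}, the characteristic function of $V$ satisfies $|\psi'+\Var(V)\xi\psi|\le C\tau_3\xi^2$. Multiply by $e^{\xi^2\Var(V)/2}$ and integrate from $0$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{uniform} and \ref{functional}}\label{sec3}

\noindent\textbf{Notation B.}
Fix $T>0$ and put $\Lambda_T=\int_{-T}^T\gamma_0(r)dr$, which equals $1$ if $\gamma_0=\delta_0$. The letter $X$ denotes a standard Brownian motion in $\R^d$. For $0<\e\le1$, let
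\begin{equation}\label{moll}
\gamma_1^\e(z)=\big(\gamma_1*G(2\e,\cdot)\big)(z)=\int_{\R^d}e^{-\ii z\cdot\xi-\e\|\xi\|^2}\mu_1(d\xi).
\end{equation}
This function is bounded, continuous and strictly positive.

Given $\nu$, let $S=(0,T]\times\R^d\times C([0,T];\R^d)$, and let $\rho$ be the product of $\nu$ and the Wiener measure. For $a=(t,x,X)\in S$, put
\[
h_a(s,y)=\mathbf 1_{[0,t]}(s)\,G(\e,x+X_{t-s}-y).
\]
For fixed $\e$, this is a bounded continuous map into $\HH$. With $a_i=(t_i,x_i,X^i)$,
\begin{equation}\label{beta}
\beta_{ij}=\int_0^{t_i}\!\int_0^{t_j}\gamma_0(t_i-r-t_j+v)\,\gamma_1^\e(x_i+X_r^i-x_j-X_v^j)\,dv\,dr>0 .
\end{equation}
We are thus in the setting of Notation A, and we write $Z^\e$ and $F^\e$ for the corresponding $Z$ and $F$. All constants below are independent of $\e$.

\subsection{Proof of Theorem \ref{uniform}}\label{sec31}
The next lemma, proved in Section \ref{sec4}, gives (H) uniformly in $\nu$ and $\e$. It plays the role that pointwise bounds on Malliavin derivatives play in \cite{NXZ}.

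\begin{lemma}\label{pin}
Let $e_1,\dots,e_m$ be two-element subsets of $\{1,\dots,N\}$, with $m\ge0$ and repetitions allowed. Then
\[
\bE\big[\beta_{e_1}\cdots\beta_{e_m}e^{2\Sigma_N}\big]\le C\,\bE[\beta_{e_1}\cdots\beta_{e_m}],
\]
where $C$ depends only on $m,N,T,\gamma_0,\gamma_1$.
\end{lemma}

\emph{Step 1: removing the mollification.}
By \eqref{kernel}, for fixed distinct times $s_j\in(0,t)$, the function $p!f_{t,x,p}$ is the joint density of $(x+X_{t-s_j})_{j\le p}$. Let $J_\e$ be convolution with $G(\e,\cdot)$ in space. Expanding $\cE(h_a)$ in chaoses gives the usual Feynman--Kac approximation (compare \cite{HHNT}):
\[
Z^\e=1+\sum_{p\ge1}I_p\Big(J_\e^{\otimes p}\int f_{t,x,p}\,\nu(dt,dx)\Big).
\]
The operator $J_\e$ multiplies Fourier transforms by $e^{-\e\|\xi\|^2/2}$. It is therefore a contraction of $\HH$, and it tends strongly to the identity as $\e\downarrow0$. Consequently
\begin{equation}\label{approx}
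Z^\e\to Z_\nu\ \text{ in }L^2(\Omega),\qquad\Var(\Pi_pZ^\e)\le\Var(\Pi_pZ_\nu).
\end{equation}
In particular $\Var Z_\nu\ge\Var Z^\e>0$. By Proposition \ref{nondeg}, $F^\e$ is bounded in each $L^p(\Omega)$, so $F^\e\to F_\nu$ in each $L^p(\Omega)$. Hence the cumulants converge, and all derivatives of the characteristic functions converge pointwise.

\emph{Step 2: the upper bound.}
By Theorem \ref{abstractthm} and \eqref{jensen}, $\kappa_j(F^\e)\ge c(\Var Z^\e)^{j/2-1}$. Thus $\kappa_j(F_\nu)>0$. Now let $r_n$ be the function of Theorem \ref{abstractthm} built from $F_\nu$. Letting $\e\downarrow0$ in that theorem gives $\|r_n\|_{(k)}\le C\kappa_{n+3}(F_\nu)$ for all $n$ and $k$. So the characteristic function of $F_\nu$ is in $\mathcal S(\R)$, and $F_\nu$ has a density $p_\nu\in\mathcal S(\R)$.

With $f=p_\nu-\phi_{F_\nu,n}$, we have $r_n(\xi)=\int e^{\ii\xi x}f(x)dx$. Fourier inversion is continuous on $\mathcal S(\R)$, and therefore
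\begin{equation}\label{upper}
\|f\|_{(k)}\le C\kappa_{n+3}(F_\nu)\quad\text{for every }k .
\end{equation}

\emph{Step 3: the lower bound.}
The Taylor series of $\E[e^{\ii\xi F_\nu}]$ at zero is the formal series $e^{-\xi^2/2}\sum_{m\geq0}P_m(\ii\xi)$. For $m\ge1$, the term of lowest degree in $P_m(y)$ is $\kappa_{m+2}y^{m+2}/(m+2)!$. Hence
\[
r_n(\xi)=\kappa_{n+3}(F_\nu)\frac{(\ii\xi)^{n+3}}{(n+3)!}+O(|\xi|^{n+4})\quad\text{as }\xi\to0 .
\]
It follows that $\int f=0$ and $\int x^{n+3}f(x)dx=\kappa_{n+3}(F_\nu)$. Lemma \ref{calculus}(2) and \eqref{upper} give $\|f\|_{\Kol}\ge c\kappa_{n+3}(F_\nu)$. As $\|f\|_{\Kol}\le\|f\|_{L^1}\le2\|f\|_{(k)}$ for $k\ge2$, the theorem is proved.\qed

\subsection{Proof of Theorem \ref{main}}
We use two standard consequences of the nonnegativity of both $\gamma_1$ and $\mu_1$. Their proof is recalled in Section \ref{sec4}.

\begin{lemma}\label{doubling}
\emph{(1)} For all $z\in\R^d$ and $R>0$, $\gamma_1(B_{3R}(z))\le C_d\,\gamma_1(B_R)$. In particular $\Theta_R>0$.

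\emph{(2)} If $\mu_1(\{0\})=0$, then $\Theta_R\to0$ as $R\to\infty$. Otherwise $\inf_{R\ge1}\Theta_R>0$.
\end{lemma}

Put $v_R(z)=\vol(B_R\cap B_R(z))$ and $K_R(y)=\int v_R(z+y)\gamma_1(dz)$, so that $b_R^2=K_R(0)$. Note that
\[
\vol(B_{R/4})\mathbf 1_{B_{3R/2}}\le v_R\le\vol(B_R)\mathbf 1_{B_{2R}} .
\]
With Lemma \ref{doubling}(1), this shows that for $R\ge1$
\begin{equation}\label{KR}
cR^{2d}\Theta_R^2\,\mathbf 1_{\{\|y\|\le1/2\}}\le K_R(y)\le CR^{2d}\Theta_R^2,\qquad b_R\asymp R^d\Theta_R .
\end{equation}

Let $\nu$ be the product of a probability measure on $(0,T]$ and the uniform law on $B_R$. Integrating \eqref{beta} first in $x_j$, we obtain
\begin{equation}\label{qbound}
\sup_{a\in S}q(a)\le\mathcal C(T,T)\,\sup_z\frac{\gamma_1(B_R(z))}{\vol(B_R)}\le C\Theta_R^2 .
\end{equation}
Now let the time marginal be $\delta_t$. By \eqref{beta} and \eqref{KR},
\[
\tau_2=\frac1{\vol(B_R)^2}\int_0^t\!\int_0^t\gamma_0(r-v)\,\bE\big[K_R(X_{r+v+2\e})\big]\,dv\,dr\ge c\,\Theta_R^2 ,
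\]
because the probability of $\{\|X_s\|\le1/2\}$ is bounded below for $s\le2t+2$. Together with \eqref{jensen} and \eqref{qbound}, this gives $\tau_j\asymp\Theta_R^{2j-2}$ for all $j\ge2$. Hence
\[
\Var Z^\e\asymp\Theta_R^2,\qquad\kappa_j(F^\e)\asymp\lambda_j\asymp\Theta_R^{\,j-2}.
\]
These estimates persist as $\e\downarrow0$. Since $A_t(R)=\vol(B_R)(Z_\nu-1)$ and $F_R=F_\nu$, Theorem \ref{uniform} yields all the stated bounds. Finally, convergence in law to $\mathcal N$ is equivalent to $d_{\Kol}(F_R,\mathcal N)\to0$, so the last assertion follows from Lemma \ref{doubling}(2).\qed

\subsection{Proof of Theorem \ref{functional}}\label{sec33}
\emph{Step 1: finite-dimensional distributions.}
Let $0<t_1<\dots<t_m\le T$, let $y_1,\dots,y_m$ be real numbers with $\sum_j|y_j|=1$, and put $V_R=\sum_jy_jA_{t_j}(R)/b_R$. Take for $\nu$ the product of $\sum_j|y_j|\delta_{t_j}$ and the uniform law on $B_R$, and let $\varsigma(t_j,x,X)$ be the sign of $y_j$. By \eqref{qbound}, $\tau_3\le C\Theta_R^4$. Apply Corollary \ref{signed} at the point $\xi\vol(B_R)/b_R$, use \eqref{KR}, and let $\e\downarrow0$. We get
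\begin{equation}\label{fdd}
\big|\E[e^{\ii\xi V_R}]-e^{-\xi^2\Var(V_R)/2}\big|\le C|\xi|^3\Theta_R\xrightarrow[R\to\infty]{}0 .
\end{equation}

\emph{Step 2: tightness.}
We use the maximum principle that also underlies the chaos estimates of \cite{NZ}. If $f\ge0$ is integrable and $\F f\ge0$, then \eqref{moll} and monotone convergence give, for every $\eta\in\R^d$,
\begin{equation}\label{maxp}
\int\F f(\xi+\eta)\mu_1(d\xi)=\lim_{\e\downarrow0}\int e^{-\ii\eta\cdot z}f(z)\gamma_1^\e(z)dz\le\int\F f\,d\mu_1 .
\end{equation}
For $f=v_R$, the limit equals $b_R^2\,\F\pi_R(\eta)$, where $\pi_R=b_R^{-2}v_R\gamma_1$ is a probability measure. The inequality also applies to $\F f(\xi)=(\ell+\|\xi\|^2)^{-1}$ with $\ell>0$.

Write $\eta_j=\xi_j+\dots+\xi_p$. For $s_1>\dots>s_p>0$, the Fourier transform of $\int_{B_R}f_{t,x,p}dx$ is
\[
\frac1{p!}\,\F\mathbf 1_{B_R}(\eta_1)\,\mathbf 1_{\{s_1<t\}}e^{-(t-s_1)\|\eta_1\|^2/2}\prod_{j=2}^pe^{-(s_{j-1}-s_j)\|\eta_j\|^2/2}.
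\]
Since $2|xy|\le|x|^2+|y|^2$, the squared $\HH^{\otimes p}$ norm of a kernel supported by times in $[0,T]$ is at most $\Lambda_T^p$ times its squared norm for $\gamma_0=\delta_0$. Also, for $0\le s<t\le T$ and $y>0$,
\begin{align*}
&\int_0^\infty\big|\mathbf 1_{\{s_1<t\}}e^{-(t-s_1)y/2}-\mathbf 1_{\{s_1<s\}}e^{-(s-s_1)y/2}\big|^2ds_1\\
&\qquad\le t-s+\frac{(1-e^{-(t-s)y/2})^2}{y}\le\frac32(t-s),
\end{align*}
and the final bound holds for $y=0$ too. The gaps $w_j=s_{j-1}-s_j$, $j\ge2$, have sum at most $T$. We may thus insert the factor $e^{\ell T-\ell\sum_jw_j}\ge1$ and integrate each $w_j$ over $\R_+$. As $|\F\mathbf 1_{B_R}|^2=\F v_R$, we obtain
\[
\Var\big(\Pi_p(A_t(R)-A_s(R))\big)\le\frac32(t-s)e^{\ell T}\Lambda_T^p\int\F v_R(\eta_1)\prod_{j=2}^p\frac1{\ell+\|\eta_j\|^2}\prod_{j=1}^p\mu_1(d\xi_j).
\]
Let $\mathfrak m_1=\delta_0$. For $p\ge2$, let $\mathfrak m_p$ be the image of the measure $\prod_{j=2}^p(\ell+\|\eta_j\|^2)^{-1}\mu_1(d\xi_j)$ under $(\xi_2,\dots,\xi_p)\mapsto\eta_2$. Integrating in $\xi_1$ and using Fubini's theorem gives
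\begin{equation}\label{chaos}
b_R^{-2}\Var\big(\Pi_p(A_t(R)-A_s(R))\big)\le\frac32(t-s)e^{\ell T}\Lambda_T^p\int\F\mathfrak m_p\,d\pi_R .
\end{equation}
Here $\mathfrak m_p$ is finite. Indeed, applying \eqref{maxp} to $\xi_2,\dots,\xi_p$ in this order,
\begin{equation}\label{mass}
|\F\mathfrak m_p|\le\mathfrak m_p(\R^d)\le\Upsilon(\ell)^{p-1},\qquad\Upsilon(\ell):=\int\frac{\mu_1(d\xi)}{\ell+\|\xi\|^2}.
\end{equation}
Given $k\ge2$, \eqref{Da} allows us to choose $\ell$ with $(k-1)\Lambda_T\Upsilon(\ell)<1$. On the $p$th chaos, the $L^k$ norm is at most $(k-1)^{p/2}$ times the $L^2$ norm \cite[Corollary 2.8.14]{NPbook}. Summing over $p$ yields
\[
\|A_t(R)-A_s(R)\|_{L^k(\Omega)}\le Cb_R\sqrt{t-s}.
\]
Since $A_0(R)=0$ and $k$ is arbitrary, Kolmogorov's criterion bounds the expected $C^{\alpha'}$ norm of $A_\cdot(R)/b_R$, uniformly in $R$, for $\alpha<\alpha'<1/2$. This gives tightness in $C^\alpha$.

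Along a convergent subsequence, the covariances converge by uniform integrability. The limit is then Gaussian by \eqref{fdd}, and its variances are positive by Theorem \ref{main} and \eqref{KR}. This proves part (1).

\emph{Step 3: the limiting covariance in part (2).}
Since $\gamma_1(\R^d)=\infty$, for each fixed $L$ we have
\[
\pi_R(B_L)\le C\gamma_1(B_L)/\gamma_1(B_R)\xrightarrow[R\to\infty]{}0 .
\]
By \eqref{decay}, the Fourier transform of the finite measure $\mu'=e^{-\|\xi\|^2/2}\mu_1$ vanishes at infinity. For $p\ge2$ the same is true of the convolution power $(\mu')^{*(p-1)}$, and of its product with any trigonometric polynomial. The measure $\mathfrak m_p$ is absolutely continuous with respect to $(\mu')^{*(p-1)}$, and trigonometric polynomials are dense in $L^1$ of any finite Borel measure. Hence $\F\mathfrak m_p$ vanishes at infinity, and $\int\F\mathfrak m_p\,d\pi_R\to0$. By \eqref{chaos} with $s=0$, \eqref{mass} and dominated convergence,
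\begin{equation}\label{higher}
\sum_{p\ge2}\Var(\Pi_pA_t(R))=o(b_R^2).
\end{equation}
For the first chaos,
\[
\E[\Pi_1A_s(R)\,\Pi_1A_t(R)]=\int_0^s\!\int_0^t\gamma_0(r-v)\,\bE\big[K_R(X_{s+t-r-v})\big]\,dv\,dr .
\]
If $\|y\|\le R$, then $|v_R(z+y)-v_R(z)|\le C\|y\|R^{d-1}\mathbf 1_{B_{3R}}(z)$. By Lemma \ref{doubling}(1), it follows that $|K_R(y)/b_R^2-1|\le C\|y\|/R$. Moreover, $K_R/b_R^2$ is uniformly bounded by \eqref{KR}. So the covariance of $A_\cdot(R)/b_R$ converges to $\mathcal C(s,t)$, and part (2) follows from part (1).\qed

\subsection{Proof of Corollary \ref{constants}}
Theorem \ref{main} with $n=1$ gives
\[
\Big\|p_R-\phi-\tfrac16\E[F_R^3](x^3-3x)\phi\Big\|_{L^1}\le C\Theta_R^2 .
\]
The primitive $(1-x^2)\phi$ of $(x^3-3x)\phi$ has supremum norm $1/\sqrt{2\pi}$ and total variation $2(1+4e^{-3/2})/\sqrt{2\pi}$. This proves the two expansions.

For the limits, put $m_{ij}=e^{\beta_{ij}}-1\ge0$. By \eqref{wick},
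\begin{equation}\label{third}
\begin{gathered}
\E\prod_{i=1}^2(\cE(h_{a_i})-1)=m_{12},\\
\E\prod_{i=1}^3(\cE(h_{a_i})-1)=m_{12}m_{13}+m_{12}m_{23}+m_{13}m_{23}+m_{12}m_{13}m_{23}.
\end{gathered}
\end{equation}

(1) Average \eqref{third} over the Brownian paths, and apply Step 1 of Section \ref{sec31} to Dirac masses. This shows that $\E[\bar u_0\bar u_y]$ and $\E[\bar u_0\bar u_y\bar u_z]$ are nonnegative. By spatial stationarity, for $j=2,3$ the ratio $\E[A_t(R)^j]/\vol(B_R)$ is the integral of the corresponding function against a weight that lies in $[0,1]$ and tends pointwise to $1$. The ratio therefore converges to the integral of that function, by Fatou's lemma. By Theorem \ref{main}, both ratios are $\asymp1$. So both integrals lie in $(0,\infty)$, and the claim follows.

(2) Let $\nu$ be the product of $\delta_t$ and the uniform law on $B_R$, and note that $\tau_3=\bE[\beta_{12}\beta_{13}]$. From \eqref{third}, the bounds $x\le e^x-1\le xe^x$ and Lemma \ref{pin}, we get
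\[
0\le\kappa_3(Z^\e)-3\tau_3\le4\,\bE\big[\beta_{12}\beta_{13}\Sigma_3e^{\Sigma_3}\big]\le C\,\bE[\beta_{12}\beta_{13}\Sigma_3].
\]
By symmetry, $2\beta_{13}\beta_{23}\le\beta_{13}^2+\beta_{23}^2$ and \eqref{qbound},
\[
\bE[\beta_{12}\beta_{13}\Sigma_3]\le3\,\bE[\beta_{12}^2\beta_{13}]\le C\Theta_R^2\,\bE[\beta_{12}^2]=2C\Theta_R^2\Var(\Pi_2Z^\e).
\]
By \eqref{approx} and \eqref{higher}, this is $o(R^{-2\beta})$, uniformly in $\e$. Next, scaling gives, for $a=(t,x,X)$,
\[
\omega_dR^\beta q(a)=\int_0^t\!\int_0^t\gamma_0(r-v)\int_{\R^d}U\Big(\frac{x+X_r-y}R\Big)G(v+2\e,y)\,dy\,dv\,dr .
\]
The function $U$ is bounded and uniformly continuous. Hence, uniformly in $\e$,
\[
R^{2\beta}\tau_3\longrightarrow\omega_d^{-3}\,\mathcal C(t,t)^2\int_{B_1}U^2 .
\]
Thus $R^{2\beta}\kappa_3(Z_\nu)$ tends to three times this limit. By Step 3 of Section \ref{sec33}, $R^\beta\Var Z_\nu\to\omega_d^{-2}\mathcal C(t,t)\int_{B_1}U$. Since $\E[F_R^3]=\kappa_3(Z_\nu)/(\Var Z_\nu)^{3/2}$, the proof is complete.\qed

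\section{Proof of technical results}\label{sec4}

\begin{proof}[Proof of Lemma \ref{tree}]
We follow the Markov chain argument of Levin and Peres \cite{LP}. The case $n=2$ is an identity. Let $n\ge3$. Almost surely $\beta_{\mathsf T}=0$ when some $q(a_v)$ vanishes, so we may restrict all integrals to $\{q>0\}$. On this set, the Markov kernel $\langle h_a,h_b\rangle\rho(db)/q(a)$ is reversible for $\widetilde\rho$.

Choose a root of $\mathsf T$, give it the law $\widetilde\rho$, and apply the kernel along the edges. Under the resulting law $\mathbf Q$, every vertex has law $\widetilde\rho$. The density of $\mathbf Q$ with respect to $\rho^{\otimes n}$ is $\tau_2^{-1}\beta_{\mathsf T}\prod_vq(a_v)^{1-\deg v}$. Since $\sum_v(\deg v-1)=n-2$, H\"older's inequality gives
\[
\bE[\beta_{\mathsf T}]=\tau_2\int\prod_vq(a_v)^{\deg v-1}\,d\mathbf Q\le\tau_2\int q^{n-2}d\widetilde\rho=\tau_n .\qedhere
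\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{negative}]
Let $(e_i)$ be an orthonormal basis of $\HH$, and let $h_a^{(n)}=(\langle h_a,e_i\rangle)_{i\le n}$. The conditional expectation of $Y$ given $(W(e_i))_{i\le n}=x$ is
\[
y_n(x)=\int_S\exp\big(x\cdot h_a^{(n)}-\tfrac12\|h_a^{(n)}\|^2\big)\,\widetilde\rho(da).
\]
This function is smooth and positive, and $\log y_n$ is convex. Under the standard Gaussian measure $\mathbf g_n$ on $\R^n$, it has mean $1$, and $\int(y_n^2+\|\nabla y_n\|^2)d\mathbf g_n\le M$.

Let $A=\{y_n\ge1/2,\ \|\nabla y_n\|\le3M\}$. The Paley--Zygmund and Chebyshev inequalities give
\[
\mathbf g_n(A)\ge\frac1{4M}-\frac1{9M}\ge\frac1{8M}.
\]
On $A$ we have $\|\nabla\log y_n\|\le6M$. By convexity, for every $x\in\R^n$,
\[
\log y_n(x)\ge-\log2-6M\dist(x,A).
\]
Now use $6Mpr\le36M^2p^2+r^2/4$ and the Gaussian concentration inequality $\int e^{\dist(x,A)^2/4}\,\mathbf g_n(dx)\le1/\mathbf g_n(A)$ from \cite{Maurey}. We obtain
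\[
\int y_n^{-p}\,d\mathbf g_n\le2^{p+3}Me^{36M^2p^2}.
\]
Martingale convergence and Fatou's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pin}]
It suffices to prove the inequality for fixed $(t_i,x_i)_{i\le N}$, with expectation over the paths only. By \eqref{beta}, $\beta_{e_1}\cdots\beta_{e_m}$ is an integral over $2m$ time variables, against a deterministic nonnegative measure. Fix these variables, and let $Q\subset[0,T]$ be the set of their values. The integrand is nonnegative and measurable with respect to
\[
\mathcal G=\sigma(X_r^i:\ r\in Q,\ i\le N).
\]
So it is enough to bound $\bE[e^{2\Sigma_N}\mid\mathcal G]$ by a constant independent of $Q$ and of the $(t_i,x_i)$. By the conditional H\"older inequality, it is enough to bound $\bE[e^{N^2\beta_{ij}}\mid\mathcal G]$ for each pair. We may take $(i,j)=(1,2)$.

Write $N^2\beta_{12}=\int_0^\infty V_r\,dr$, where
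\[
V_r=N^2\mathbf 1_{\{r\le t_1\}}\int_0^{t_2}\gamma_0(t_1-r-t_2+v)\,\gamma_1^\e(x_1+X^1_r-x_2-X_v^2)\,dv .
\]
This nonnegative process is adapted to $\mathcal G_s=\mathcal G\vee\sigma(X^2)\vee\sigma(X_r^1:r\le s)$.

Let $s<r\le t_1$ with $r\notin Q$, and let $r_-<r<r_+$ be the neighbors of $r$ in $Q\cup\{s\}$. Given $\mathcal G_s$, the vector $X_r^1$ is Gaussian with covariance $\sigma^2I_d$, where
\[
\sigma^2=\frac{(r-r_-)(r_+-r)}{r_+-r_-},\qquad\text{or }\ \sigma^2=r-r_-\ \text{ if there is no }r_+ .
\]
In both cases $\sigma^2\ge\frac12\dist(r,Q\cup\{s\})$. Whatever the conditional mean, \eqref{moll} then gives
\[
\bE[V_r\mid\mathcal G_s]\le N^2\Lambda_T\sum_{r'\in Q\cup\{s\}}k(|r-r'|),\qquad k(w):=\int e^{-w\|\xi\|^2/4}\mu_1(d\xi).
\]
The function $k$ is nonincreasing, and it is integrable near $0$ by \eqref{Da}. Choose $\eta>0$ such that $2(2m+1)N^2\Lambda_T\int_0^\eta k(w)dw\le1/2$. Then
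\[
\bE\Big[\int_s^{s+\eta}V_r\,dr\ \Big|\ \mathcal G_s\Big]\le\frac12\quad\text{for every }s\ge0 .
\]
We conclude by Khasminskii's argument. Conditioning successively at the times $r_{n-1},\dots,r_1,s$ gives
\[
\bE\Big[e^{\int_s^{s+\eta}V_rdr}\,\Big|\,\mathcal G_s\Big]
=\sum_{n\ge0}\bE\Big[\int_{s<r_1<\dots<r_n<s+\eta}\prod_{l=1}^nV_{r_l}\,dr_l\ \Big|\ \mathcal G_s\Big]\le\sum_{n\ge0}2^{-n}=2 .
\]
Iterating over consecutive intervals of length $\eta$, we get $\bE[e^{N^2\beta_{12}}\mid\mathcal G]\le2^{\lceil T/\eta\rceil}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{doubling}]
Let $\chi=\chi_0*\chi_0$, where $\chi_0$ is smooth, even, nonnegative, nonzero and supported in $B_{1/2}$. Then $\F\chi\ge0$, and $c\mathbf 1_{B_r}\le\chi\le C\mathbf 1_{B_1}$ for some $r>0$. For every $z\in\R^d$,
\[
\int\chi\Big(\frac{y-z}R\Big)\gamma_1(dy)=R^d\int e^{-\ii z\cdot\xi}\,\F\chi(R\xi)\,\mu_1(d\xi)\le\int\chi\Big(\frac yR\Big)\gamma_1(dy).
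\]
Hence $\gamma_1(B_{rR}(z))\le C\gamma_1(B_R)$. Covering $B_{3R}(z)$ by a bounded number of balls of radius $rR$ proves (1). It also shows that
\[
\Theta_R^2\asymp\int\F\chi(R\xi)\,\mu_1(d\xi).
\]
The right side is at least $\F\chi(0)\mu_1(\{0\})$. It converges to this value by dominated convergence, since $\F\chi(R\xi)\le C/(1+\|\xi\|^2)$ for $R\ge1$. This proves (2).
\end{proof}

\end{document}
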